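\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}

\title{The Singular Fluctuation of Reduced Rank Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian prediction in a singular model is governed by two numbers, the learning coefficient $\lambda$ and the singular fluctuation $\nu$. For reduced rank regression, $\lambda$ has been known since 2005. We determine $\nu$ for all dimensions, true ranks and temperatures, as an average over a product of two Grassmannians. For large models with few redundant units we obtain a closed form, with a phase transition in the temperature. It shows that the effective number of parameters in WAIC can exceed the actual number, and it yields the sharp linear inequalities between $\lambda$ and $\nu$.
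\end{abstract}

\section{Introduction}\label{sec1}

A regular statistical model with $d$ parameters has one measure of complexity, namely $d/2$. In Watanabe's theory of singular models \cite{Wbook}, this number splits into two. The learning coefficient $\lambda$ controls the marginal likelihood. The singular fluctuation $\nu$ controls the gap between training error and test error. Much is known about $\lambda$, whereas finding the values of $\nu$ has remained an open problem; see \cite{YW}. We solve it for reduced rank regression, the basic family of singular models.

A small network shows what happens. It has one input $x$, two linear hidden units and four outputs:
\begin{equation}\label{eq:running}
y \,=\, BAx + z, \qquad A \in \RR^{2\times 1},\quad B \in \RR^{4\times 2}.
\end{equation}
Here $x$ and the noise $z$ are standard Gaussian, and the prior on the ten parameters is rotationally invariant. Suppose that the true value of $BA$ is zero. After many observations, most of the posterior mass lies where $A$ is small and $B$ has rank two. As $A$ varies, $BA$ sweeps out the column space of $B$ with constant density. Near the truth, the prior on $BA$ therefore looks like Lebesgue measure on a random plane in $\RR^4$. The dimension of that plane gives $\lambda$. The posterior has to choose among the planes, and this gives $\nu$. We shall find that
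\begin{equation}\label{eq:zeta}
\lambda \,=\, 1 \qquad\text{and}\qquad \nu \,=\, 2\zeta(3)-1 \,=\, 1.404\ldots
\end{equation}
Learning coefficients are rational. By Ap\'ery's theorem, this singular fluctuation is not.

The general definition is as follows. Fix a model $p(y\,|\,x,w)$, a prior $\varphi(w)$ and an inverse temperature $\beta>0$. Given $n$ samples, the posterior is proportional to $\varphi(w)\prod_i p(y_i\,|\,x_i,w)^\beta$. The \emph{functional variance} and the \emph{singular fluctuation} are
\begin{equation}\label{eq:nu}
\mathcal V_n \,=\, \sum_{i=1}^n \Var_w\bigl(\log p(y_i\,|\,x_i,w)\bigr),
\qquad
\nu(\beta) \,=\, \lim_{n\to\infty} \frac{\beta}{2}\,\EE\,\mathcal V_n .
\end{equation}
The variance is taken under the posterior, and the expectation over the data. The value in \eqref{eq:zeta} is $\nu(1)$. The statistic $\beta\mathcal V_n$ is the penalty in the information criterion WAIC \cite{Wwaic}, and it is reported in practice as an effective number of parameters \cite{GHV}. For analytic models that contain the truth, under the standing assumptions of \cite[Chapter 6]{Wbook}, the expected Bayes generalization and training errors are
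\begin{equation}\label{eq:states}
\frac1n\Bigl(\frac{\lambda-\nu}{\beta}+\nu\Bigr)+o\Bigl(\frac1n\Bigr)
\qquad\text{and}\qquad
\frac1n\Bigl(\frac{\lambda-\nu}{\beta}-\nu\Bigr)+o\Bigl(\frac1n\Bigr).
\end{equation}

Aoyagi and Watanabe \cite{AW} computed $\lambda$ for reduced rank regression, and Lehalleur and Rim\'anyi \cite{LR} related it to the codimension of the fibers of matrix multiplication. For $\nu$, the closest result is due to Yamada and Watanabe \cite{YW}, who proved $\nu=\lambda$ for quasi-regular models. Bayes errors of a single hidden unit were expressed as integrals in \cite{WA}. The errors of reduced rank regression are known for maximum likelihood \cite{Fuk} and for variational Bayes \cite{NW}, where they involve Wishart eigenvalues. For recent discussions of $\nu$ see \cite{Plu,Shi}. To our knowledge, $\nu$ has not been determined for general reduced rank regression.

Our main result is the formula for $\nu(\beta)$ in Theorem \ref{thm:main}. Section \ref{sec2} sets up the model and attaches to it a family of linear spaces of matrices. In Section \ref{sec3} we magnify the prior near the truth. Theorem \ref{thm:prior} states that the limit is a mixture of Lebesgue measures on those spaces.

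Section \ref{sec4} passes from the prior to the functional variance. Besides the formula, it shows that $\nu(\beta)$ is strictly increasing and larger than $\lambda$, with three explicit families of exceptions.

Section \ref{sec5} treats large models. Theorem \ref{thm:large} evaluates the formula in closed form. For square matrices and true rank zero, $2\nu(1)$ is asymptotic to $3/2$ times the number of parameters. Corollary \ref{cor:ineq} determines the best bounds on $\nu/\lambda$ that hold for all models.

\section{Models and their Linear Spaces}\label{sec2}

Fix positive integers $M,N,H$. \emph{Reduced rank regression} is the model
\[
y \,=\, BAx+z, \qquad A\in\RR^{H\times M},\quad B\in\RR^{N\times H},
\]
where $x\in\RR^M$ and $z\in\RR^N$ are independent standard Gaussian vectors. It has $d=H(M+N)$ parameters. The data are drawn with $BA=C_0$, a matrix of rank $r\le\min(M,N,H)$. We choose orthonormal bases in which $C_0=D\oplus 0$, with $D$ an invertible $r\times r$ matrix. We write $X\cdot Y=\tr(X^\top Y)$ and $|X|^2=X\cdot X$. The Kullback--Leibler divergence from the truth is $|BA-C_0|^2/2$.

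The prior density $\varphi(A,B)$ is assumed to be continuous with compact support, and positive at some pair with $BA=C_0$ and $\rank A=\rank B=r$. We call it \emph{invariant} if $\varphi(AQ,Q'B)=\varphi(A,B)$ for all $Q\in O(M)$ and $Q'\in O(N)$. An example is a multiple of $\max(0,R^2-|A|^2-|B|^2)$ for large $R$. Other nonsingular covariance matrices for $x$ and $z$ reduce to our setting by a linear change of coordinates, which only alters the prior.

The redundant part of the model has the sizes $p=M-r$, $q=N-r$ and $h=H-r$. We put $k=\min(p,h)$ and
\begin{equation}\label{eq:s}
s=\min\Bigl(k,\,\max\bigl(0,\lceil (p+h-q)/2\rceil\bigr)\Bigr),\qquad
a=\min(h-s,\,q),\qquad \eta=p+h-q-2s.
\end{equation}
Two properties of $\eta$ follow from the definition:
\begin{equation}\label{eq:eta}
\eta\ge-1 \ \text{ if } s\ge1,\qquad\qquad \eta\le0\ \text{ if } s<k .
\end{equation}
The second gives $h-s<q$ when $s<k$. Hence $a=h-s$ unless $s=p$. We set $\kappa=1$ if $s\ge1$ and $\eta=-1$, and $\kappa=0$ otherwise. Finally, let
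\[
c\,=\,qs+(p-s)(h-s)\qquad\text{and}\qquad d_0\,=\,r(M+N-r).
\]

Our main object is the compact manifold $\cG=\Gr(a,\RR^q)\times\Gr(s,\RR^p)$. The group $O(q)\times O(p)$ acts transitively on $\cG$, and we denote the invariant probability measure by $\rho_0$. Each point $(U,V)$ of $\cG$ determines a linear space of matrices
\begin{equation}\label{eq:T}
T\,=\,T(U,V)\,=\,\{\,\theta\in\RR^{q\times p}\,:\,\theta(V^\perp)\subseteq U\,\}.
\end{equation}
Its dimension is $qs+a(p-s)=c$. The orthogonal projection onto $T$ is
\[
P_TW\,=\,W-P_{U^\perp}WP_{V^\perp}.
\]

\begin{lemma}\label{lem:T}
The space $T$ is independent of $(U,V)$ if and only if
\begin{equation}\label{eq:exceptions}
H=r\quad\text{or}\quad r=\min(M,N)\quad\text{or}\quad H+r\ge M+N-1.
\end{equation}
For $W\in\RR^{q\times p}$, the maximum of $|P_TW|^2$ over $\cG$ is the sum of the squares of the $\min(h,p,q)$ largest singular values of $W$.
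\end{lemma}

\begin{proof}
The group $O(q)\times O(p)$ acts irreducibly on $\RR^{q\times p}$. So $T$ is constant exactly when $c=0$ or $c=pq$. The first two cases in \eqref{eq:exceptions} say that $pqh=0$, and then $c=0$. Otherwise $c\ge1$ and $pq-c=(q-a)(p-s)$. If $h\ge p+q-1$ then $s=p$. If $h\le p+q-2$ then $s<p$, and either $a=0$ or $s<k$, so that $a<q$. The condition $h\geq p+q-1$ is the third case in \eqref{eq:exceptions}.

Every matrix in $T$ has rank at most $a+s\le h$. Conversely, a matrix of rank at most $h$ lies in some $T$. Indeed, let $V$ be spanned by its first $s$ right singular vectors. The image of $V^\perp$ has dimension at most $a$, and we let $U$ contain it. The second claim is now the Eckart--Young theorem.
\end{proof}

\begin{example}[Planes in $4$-space]\label{ex:planes}
The model \eqref{eq:running} has $(p,q,h)=(1,4,2)$. We find $s=0$, $a=c=2$ and $\kappa=0$. The space $T$ is the plane $U$ itself.
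\end{example}

\begin{example}[Rank one]\label{ex:rankone}
Let $M=N=2$, $H=1$ and $r=0$. Now $s=1$, $a=0$, $c=2$ and $\kappa=1$. The space $T$ consists of the $2\times2$ matrices whose rows lie on the line $V$.
\end{example}

\section{Asymptotics of Matrix Products}\label{sec3}

We now study the distribution of $(BA-C_0)/\eps$ as $\eps\to0$. It is the whole limit measure that we need, since $\nu$ depends on more than its growth rate. Integrals over a linear space are taken with respect to its Euclidean volume. We start with the redundant block.

\begin{proposition}\label{prop:core}
Let $\psi\ge0$ be continuous with compact support on $\RR^{h\times p}\times\RR^{q\times h}$. There is a finite measure $\rho_\psi$ on $\cG$ such that, for all continuous $F$ with compact support on $\RR^{q\times p}$,
\begin{equation}\label{eq:core}
\lim_{\eps\to0}\ \frac{1}{\eps^{c}\,|\log\eps|^{\kappa}}\int\psi(A,B)\,F\Bigl(\frac{BA}{\eps}\Bigr)\,\dd A\,\dd B
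\,=\,\int_{\cG}\int_T F(\theta)\,\dd\theta\ \dd\rho_\psi .
\end{equation}
If $\psi(0,0)>0$ then $\rho_\psi\ge\delta\rho_0$ for some $\delta>0$.
\end{proposition}

\begin{proof}
If $pqh=0$ then $c=\kappa=0$ and $BA=0$, and the claim is clear. Assume $p,q,h\ge1$. Fix $R\geq 1$ such that $\psi$ and $F$ are supported in the balls of radius $R$.

In terms of the singular values $\sigma_1>\cdots>\sigma_k>0$, Lebesgue measure on $\RR^{h\times p}$ is a constant times
\begin{equation}\label{eq:svd}
\prod_{i\le k}\sigma_i^{|p-h|}\prod_{i<j\le k}(\sigma_i^2-\sigma_j^2)\ \dd\sigma\,\dd P\,\dd Q,
\end{equation}
where $\dd P$ and $\dd Q$ are Haar measures on $O(h)$ and $O(p)$; see \cite{Mui}. We separate the $s$ largest singular values. Write $\sigma={\rm diag}(\sigma_1,\ldots,\sigma_s)$ and
\[
A\,=\,P\,(\sigma\oplus\eps Y)\,Q^\top,\qquad B\,=\,(\eps X\sigma^{-1},\,B_2)\,P^\top,
\]
with $Y\in\RR^{(h-s)\times(p-s)}$, $X\in\RR^{q\times s}$ and $B_2\in\RR^{q\times(h-s)}$. Then $BA/\eps=(X,B_2Y)\,Q^\top$.

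Let $\tau_1,\ldots,\tau_{k-s}$ be the singular values of $Y$. Apply \eqref{eq:svd} to both $A$ and $Y$, noting that the exponent $|p-h|$ is the same for the two. Up to a positive constant, $\dd A\,\dd B$ becomes
\begin{equation}\label{eq:change}
\eps^{c}\ \omega(\sigma)\ \chi_\eps(\sigma,Y)\ \dd\sigma\,\dd X\,\dd Y\,\dd B_2\,\dd P\,\dd Q ,
\end{equation}
on the sector $\sigma_1>\cdots>\sigma_s>0$, where
\[
\omega(\sigma)=\prod_{i\le s}\sigma_i^{\eta}\prod_{i<j\le s}(\sigma_i^2-\sigma_j^2),
\qquad
\chi_\eps(\sigma,Y)=\prod_{i\le s}\,\prod_{j\le k-s}\max\Bigl(0,\,1-\frac{\eps^2\tau_j^2}{\sigma_i^2}\Bigr).
\]
Here we used $|p-h|+2(k-s)-q=\eta$. We have $0\le\chi_\eps\le1$.

Two bounds control the integral. First, on the sector we replace the Vandermonde factor by its dominant monomial, as in the tropical approximation of \cite{Bor,BSST}. This gives
\begin{equation}\label{eq:trop}
\omega(\sigma)\,\le\,\prod_{i\le s}\sigma_i^{\,\eta+2(s-i)} .
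\end{equation}
Second, let $V$ be the span of the first $s$ columns of $Q$, and let $U$ be the column space of $B_2$. For almost all $B_2$ we have $(U,V)\in\cG$, and the linear map $(X,Y)\mapsto(X,B_2Y)Q^\top$ is a bijection onto $T(U,V)$. Therefore
\begin{equation}\label{eq:fiber}
\int F\bigl((X,B_2Y)Q^\top\bigr)\,\dd X\,\dd Y\,=\,J(B_2)\int_TF(\theta)\,\dd\theta .
\end{equation}
Here $J=1$ if $s=k$, and $J=\det(B_2^\top B_2)^{-(p-s)/2}$ if $s<k$. In the latter case $J$ is locally integrable. Indeed, when \eqref{eq:svd} is applied to $B_2$, each singular value in $J\,\dd B_2$ gets the exponent $q-(h-s)-(p-s)=-\eta$, and this is nonnegative by \eqref{eq:eta}.

Suppose that $\kappa=0$. By \eqref{eq:eta}, all exponents in \eqref{eq:trop} are nonnegative. Thus
\[
\omega(\sigma)\,\bigl|F\bigl((X,B_2Y)Q^\top\bigr)\bigr|\cdot\mathbf 1\{\sigma_1\le R,\ |B_2|\le R\}
\]
is integrable, and a multiple of it dominates our integrand. Since $\chi_\eps\to1$ pointwise, \eqref{eq:core} holds, where $\rho_\psi$ is a constant times the image in $\cG$ of the measure
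\begin{equation}\label{eq:rho}
\psi\bigl(P(\sigma\oplus0)Q^\top,\,(0,B_2)P^\top\bigr)\ \omega(\sigma)\,J(B_2)\ \dd\sigma\,\dd B_2\,\dd P\,\dd Q .
\end{equation}

Suppose next that $\kappa=1$. The exponent of $\sigma_s$ in \eqref{eq:trop} is now $-1$, and the others are positive. On the region $\sigma_s>\eps$ we substitute $\sigma_s=\eps^t$, so that $\dd\sigma_s/\sigma_s=|\log\eps|\,\dd t$ and $-1<t<1$ for small $\eps$. After division by $|\log \eps|$, the bounds \eqref{eq:trop} and \eqref{eq:fiber} again give an integrable majorant. For fixed $t<0$ the integrand vanishes when $\eps$ is small. For fixed $t\in(0,1)$, both $\sigma_s$ and $\eps/\sigma_s$ tend to zero. Hence $\chi_\eps\to1$, $\eps X\sigma^{-1}\to0$ and
\[
\sigma_s\,\omega(\sigma)\ \longrightarrow\ \omega'(\sigma)\,=\,\prod_{i<s}\sigma_i\prod_{i<j<s}(\sigma_i^2-\sigma_j^2).
\]
This region contributes the right side of \eqref{eq:core}, where \eqref{eq:rho} is taken with $\sigma_s=0$ and with $\omega'\,\dd\sigma_1\cdots\dd\sigma_{s-1}$ in place of $\omega\,\dd\sigma$.

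It remains to bound the region $\sigma_s\le\eps$. Given $A$, the matrices $B$ with $|B|\le R$ and $|BA|\le R\eps$ have volume $O\bigl(\prod_{i<s}(\eps/\sigma_i)^q\bigr)$. The density in \eqref{eq:svd} is at most $\prod_{i\le k}\sigma_i^{p+h-2i}$. So this region contributes at most a constant times
\[
\eps^{q(s-1)}\prod_{i<s}\int_0^R\!\sigma^{2(s-i)-1}\dd\sigma\ \prod_{i=s}^k\int_0^\eps\!\sigma^{p+h-2i}\,\dd\sigma
\,=\,O\bigl(\eps^{\,q(s-1)+(p-s+1)(h-s+1)}\bigr).
\]
The last exponent equals $c+\eta+1=c$. The contribution is therefore negligible against $\eps^c|\log\eps|$.

Finally, if $\psi(0,0)>0$ then $\psi\ge\psi_0$ for some nonnegative radial bump function $\psi_0$ with $\psi_0(0,0)>0$. By \eqref{eq:rho} we have $\rho_\psi\ge\rho_{\psi_0}$. The measure $\rho_{\psi_0}$ is nonzero and invariant, so it is a positive multiple of $\rho_0$.
\end{proof}

We return to the full model. Split $\theta\in\RR^{N\times M}$ into blocks $\theta_{11},\theta_{12},\theta_{21},\theta_{22}$, where $\theta_{11}$ has size $r\times r$. The space $\widehat T=\{\theta:\theta_{22}\in T\}$ has dimension $d_0+c$. Let $\mu_\eps$ be the prior distribution of $(BA-C_0)/\eps$, divided by $\eps^{d_0+c}|\log\eps|^\kappa$.

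\begin{theorem}\label{thm:prior}
There are a constant $K>0$ and a probability measure $\rho$ on $\cG$, with full support, such that
\begin{equation}\label{eq:prior}
\lim_{\eps\to0}\int F\,\dd\mu_\eps\,=\,K\int_{\cG}\int_{\widehat T}F(\theta)\,\dd\theta\ \dd\rho
\end{equation}
for all continuous $F$ with compact support. If the prior is invariant, we can take $\rho=\rho_0$.
\end{theorem}

\begin{proof}
We split off the true rank as in \cite{AW}. Write $A=(A',A'')$, where $A'$ has $r$ columns. Let $B'$ be the first $r$ rows of $B$, and $B''$ the remaining rows. Put $C=BA$. Near the fiber $\{C=C_0\}$ the block $C_{11}=B'A'$ is invertible, and $(A',B')\mapsto C_{11}$ is a submersion. Choose local coordinates $(u,C_{11})$ for $(A',B')$, and a smooth local basis $E\in\RR^{H\times h}$ of $\ker B'$. The matrix $g=(A',E)$ is invertible. Define $\tilde A\in\RR^{h\times p}$ and $\tilde B\in\RR^{q\times h}$ by
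\[
g^{-1}A\,=\,\begin{pmatrix}I&C_{11}^{-1}C_{12}\\0&\tilde A\end{pmatrix},
\qquad
Bg\,=\,\begin{pmatrix}C_{11}&0\\C_{21}&\tilde B\end{pmatrix}.
\]
Then $(u,C_{11},C_{12},C_{21},\tilde A,\tilde B)$ are smooth local coordinates, and $C_{22}=\tilde B\tilde A+C_{21}C_{11}^{-1}C_{12}$.

For small $\eps$, only a small neighborhood of the compact set ${\rm supp}(\varphi)\cap\{C=C_0\}$ contributes to $\int F\,\dd\mu_\eps$. By a partition of unity, we may work in finitely many charts. In one chart, let $\Psi$ be the resulting density, which is continuous with compact support. Substituting $C-C_0=\eps\theta$ in the first three blocks gives a factor $\eps^{d_0}$ and the integrand
\[
\Psi\bigl(u,\,D+\eps\theta_{11},\,\eps\theta_{12},\,\eps\theta_{21},\,\tilde A,\,\tilde B\bigr)\
F\bigl(\theta_{11},\,\theta_{12},\,\theta_{21},\ \tilde B\tilde A/\eps+\eps\,\theta_{21}C_{11}^{-1}\theta_{12}\bigr).
\]
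By uniform continuity, this differs uniformly by $o(1)$ from
\[
\Psi(u,D,0,0,\tilde A,\tilde B)\ F(\theta_{11},\theta_{12},\theta_{21},\tilde B\tilde A/\eps).
\]
Both functions are supported where all variables and $\tilde B\tilde A/\eps$ are bounded. That set has volume $O(\eps^c|\log\eps|^\kappa)$ by Proposition \ref{prop:core}, so the difference is negligible. We now integrate $\Psi$ over $u$ and $F$ over its first three blocks, and we apply Proposition \ref{prop:core}. Summing over the charts gives \eqref{eq:prior}.

We have $\rank A=r+\rank\tilde A$ and $\rank B=r+\rank\tilde B$. Our hypothesis on the prior thus says that, in some chart, $\int\Psi(u,D,0,0,0,0)\,\dd u>0$. Hence $K>0$ and $\rho$ has full support. If the prior is invariant, then each $\mu_\eps$ is invariant under $O(q)\times O(p)$, and so is the limit. Averaging \eqref{eq:prior} over this group replaces $\rho$ by $\rho_0$.
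\end{proof}

\begin{remark}
The learning coefficient $\lambda$ and its multiplicity $m$ are characterized by the fact that the set where the divergence is at most $t$ has prior mass of order $t^\lambda|\log t|^{m-1}$. So Theorem \ref{thm:prior} gives $2\lambda=d_0+c$ and $m=\kappa+1$. These are the values found in \cite{AW}.
\end{remark}

\section{Functional Variance}\label{sec4}

We next show that the magnified prior determines $\nu$. This is an explicit form of Watanabe's renormalized posterior \cite[Chapter 6]{Wbook}, and we include a direct proof. It applies to any model $y=C(w)x+z$, with $x,z$ as before. Let $\bar C_n$ be the posterior mean of $C(w)$.

\begin{proposition}\label{prop:variance}
Let $\mu_\eps$ be the prior distribution of $(C(w)-C_0)/\eps$, divided by $\eps^{2\lambda}|\log\eps|^\kappa$, where $\lambda>0$ and $\kappa\ge0$. Suppose that $\mu_\eps$ converges vaguely to a measure $\mu$ with $\mu(|\theta|<1)>0$. Let $\bar\theta(W)$ and $\Gamma(W)$ be the mean and the covariance of the probability measure proportional to
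\begin{equation}\label{eq:limitpost}
\exp\bigl(\beta\,W\cdot\theta-\beta|\theta|^2/2\bigr)\,\dd\mu(\theta).
\end{equation}
If $W$ is a standard Gaussian $N\times M$ matrix, then
\[
\EE\,\mathcal V_n\,\to\,\EE\tr\Gamma(W)
\qquad\text{and}\qquad
n\,\EE\,|\bar C_n-C_0|^2\,\to\,\EE\,|\bar\theta(W)|^2 .
\]
\end{proposition}

\begin{proof}
By vague convergence, the prior mass of $\{|C-C_0|\le\eps\}$ is $O(\eps^{2\lambda}|\log\eps|^\kappa)$ for $\eps\le1/2$. It is also at most one. Hence there are $K_1,\delta>0$ such that, for small $\eps$,
\begin{equation}\label{eq:growth}
\mu_\eps(|\theta|<1)\ge\delta
\qquad\text{and}\qquad
\mu_\eps(|\theta|\le t)\le K_1t^{2\lambda}\quad\text{for all }t\ge1 .
\end{equation}

Put $\eps=n^{-1/2}$ and $\theta=(C-C_0)/\eps$. Up to a term independent of $\theta$,
\begin{equation}\label{eq:loglik}
\log p(y_i\,|\,x_i,w)\,=\,n^{-1/2}\,(z_ix_i^\top)\cdot\theta\,-\,|\theta x_i|^2/(2n).
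\end{equation}
The posterior of $\theta$ is therefore proportional to $e^{\beta G_n(\theta)}\,\dd\mu_\eps(\theta)$, where
\[
G_n(\theta)=W_n\cdot\theta-\tfrac12\tr(\theta\,\Sigma_n\theta^\top),\qquad
W_n=n^{-1/2}\sum_i z_ix_i^\top,\qquad \Sigma_n=n^{-1}\sum_i x_ix_i^\top .
\]

Set $\Lambda=1+|W_n|+\|\Sigma_n\|+\|\Sigma_n^{-1}\|$. Each moment of $\Lambda$ stays bounded as $n\to\infty$, by standard bounds for Wishart matrices and their inverses. On the unit ball we have $G_n\ge-2\Lambda$. For $|\theta|\ge4\Lambda^2$ we have
\[
G_n(\theta)\,\le\,-|\theta|^2/(4\Lambda)\,\le\,-2\Lambda-|\theta|^2/(8\Lambda).
\]
Using \eqref{eq:growth}, the posterior mean of $|\theta|^4$ is at most
\begin{equation}\label{eq:fourth}
(4\Lambda^2)^4+\delta^{-1}\!\int|\theta|^4e^{-\beta|\theta|^2/(8\Lambda)}\,\dd\mu_\eps\,\le\,K_2\,\Lambda^{8+\lambda}.
\end{equation}

Let $\bar\theta_n$ and $\Gamma_n$ be the posterior mean and covariance of $\theta$. Keeping only the linear term of \eqref{eq:loglik} in the definition of $\mathcal V_n$ gives $\mathcal V_n'=\tr(\Xi_n\Gamma_n)$. Here $\Xi_n$ is the empirical second moment of the matrices $z_ix_i^\top$, which tends to the identity. By Minkowski's inequality and \eqref{eq:fourth},
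\[
\bigl(\sqrt{\mathcal V_n}-\sqrt{\mathcal V_n'}\,\bigr)^2\,\le\,K_2\,\Lambda^{8+\lambda}\cdot n^{-2}\sum_i|x_i|^4 .
\]
The right side tends to zero in $L^2$. Moreover, $\mathcal V_n'$ and $|\bar\theta_n|^2$ are bounded in $L^2$, again by \eqref{eq:fourth}.

It remains to identify their limits in distribution. Along any deterministic sequence with $(W_n,\Sigma_n)\to(W,I)$, vague convergence and \eqref{eq:growth} give $\bar\theta_n\to\bar\theta(W)$ and $\Gamma_n\to\Gamma(W)$. The central limit theorem and the extended continuous mapping theorem finish the proof.
\end{proof}

We can now state our main result. For a $q\times p$ matrix $W$, consider the integral
\begin{equation}\label{eq:Z}
Z_\beta(W)\,=\,\int_{\cG}\exp\Bigl(\frac\beta2\,\bigl|\,W-P_{U^\perp}WP_{V^\perp}\bigr|^2\Bigr)\,\dd\rho(U,V).
\end{equation}
Its integrand, divided by $Z_\beta(W)$, is a probability density with respect to $\rho$. We denote averages under this density by $\langle\,\cdot\,\rangle_\beta$.

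\begin{theorem}\label{thm:main}
Let $\rho$ be the measure in Theorem \ref{thm:prior}; thus $\rho=\rho_0$ for every invariant prior. Let $W$ be a standard Gaussian $q\times p$ matrix. For all $M,N,H,r$ and all $\beta>0$, the singular fluctuation of reduced rank regression equals
\begin{equation}\label{eq:main}
\nu(\beta)\,=\,\frac{d_0}2+\frac12\,\EE\,\bigl\langle\,|P_TW|^2\bigr\rangle_\beta
\,=\,\frac{r(M+N-r)}2+\frac{\dd}{\dd\beta}\,\EE\log Z_\beta(W).
\end{equation}
Furthermore, $\frac n2\,\EE\,|\bar C_n-C_0|^2$ converges to $\nu+(\lambda-\nu)/\beta$.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:variance} to the measure $\mu$ in \eqref{eq:prior}. Let $\widehat W$ be a standard Gaussian $N\times M$ matrix, with last block $W$. On the space $\widehat T$, the weight in \eqref{eq:limitpost} is Gaussian, with total mass
\[
(2\pi/\beta)^{\lambda}\exp\bigl(\beta\,|P_{\widehat T}\widehat W|^2/2\bigr),
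\qquad\text{where}\quad
|P_{\widehat T}\widehat W|^2=|\widehat W|^2-|W|^2+|P_TW|^2 .
\]
Only the last summand depends on $(U,V)$. So one samples from \eqref{eq:limitpost} in two steps. First draw $(U,V)$ according to $\langle\,\cdot\,\rangle_\beta$. Then draw $\theta$ from the Gaussian on $\widehat T$ with mean $P_{\widehat T}\widehat W$ and covariance $\beta^{-1}P_{\widehat T}$. In particular,
\[
\bar\theta=\langle P_{\widehat T}\widehat W\rangle_\beta,
\qquad
\widehat W\cdot\bar\theta=\langle\,|P_{\widehat T}\widehat W|^2\rangle_\beta,
\qquad
\tr\Gamma+|\bar\theta|^2=\widehat W\cdot\bar\theta+2\lambda/\beta .
\]

The Jacobian matrix of $\bar\theta$ with respect to $\widehat W$ is $\beta\Gamma$, and both grow at most polynomially. Gaussian integration by parts yields
\[
2\nu\,=\,\beta\,\EE\tr\Gamma\,=\,\EE\,\bigl(\widehat W\cdot\bar\theta\bigr)\,=\,d_0+\EE\,\langle\,|P_TW|^2\rangle_\beta .
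\]
This is the first formula. The second follows by differentiating under the expectation, which is justified by $|P_TW|\le|W|$. Finally, $\EE\,|\bar\theta|^2=2\nu+2\lambda/\beta-2\nu/\beta$.
\end{proof}

\begin{corollary}\label{cor:mono}
If \eqref{eq:exceptions} holds, then $\nu(\beta)=\lambda$ for all $\beta$. In all other cases $\nu$ is strictly increasing, and
\[
\lim_{\beta\to0}\nu(\beta)=\lambda,
\qquad
\lim_{\beta\to\infty}\nu(\beta)=\frac{d_0}2+\frac12\,\EE\sum_{i\le\min(h,p,q)}\sigma_i(W)^2 .
\]
\end{corollary}

\begin{proof}
For fixed $T$ we have $\EE\,|P_TW|^2=c$. This gives the first claim, by Lemma \ref{lem:T}, and the limit at zero. The derivative $\nu'(\beta)$ is one quarter of the expected variance of $|P_TW|^2$ under $\langle\,\cdot\,\rangle_\beta$. If $T\neq T'$ then $|P_TW|\ne|P_{T'}W|$ for almost all $W$. Since $\rho$ has full support, that variance is almost surely positive unless $T$ is constant. As $\beta\to\infty$, the average in \eqref{eq:main} tends to the maximum in Lemma \ref{lem:T}.
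\end{proof}

The limit at infinity is the coefficient that Fukumizu \cite{Fuk} found for maximum likelihood. Thus $\nu$ interpolates between the results of \cite{AW} and \cite{Fuk}.

\begin{example}[Planes in $4$-space]
We continue Example \ref{ex:planes}, with an invariant prior. For a random plane $U$, the ratio $|P_UW|^2/|W|^2$ is uniform on $[0,1]$. So $Z_\beta=(e^{\beta t}-1)/(\beta t)$, where $t=|W|^2/2$ has the density $te^{-t}$. Formula \eqref{eq:main} gives
\[
\nu(\beta)\,=\,\int_0^\infty\frac{t^2e^{-t}}{1-e^{-\beta t}}\,\dd t-\frac1\beta
\,=\,\sum_{j=0}^\infty\frac{2}{(1+j\beta)^3}-\frac1\beta .
\]
This function increases from $1$ to $2$. At $\beta=1$ we obtain \eqref{eq:zeta}.
\end{example}

\begin{example}[Rank one]
In Example \ref{ex:rankone}, again with an invariant prior, we identify $\RR^2$ with $\mathbb C$. Then $Wv=(\xi_1v+\xi_2\bar v)/\sqrt2$, where $\xi_1,\xi_2$ are independent standard Gaussian vectors in the plane. Averaging over $|v|=1$ gives $Z_\beta=e^{\beta|W|^2/4}I_0(\beta t/2)$, where $t=|\xi_1\xi_2|$ has the density $tK_0(t)$. In terms of these Bessel functions,
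\[
\nu(\beta)\,=\,1+\frac12\int_0^\infty t^2K_0(t)\,\frac{I_1(\beta t/2)}{I_0(\beta t/2)}\,\dd t .
\]
This increases from $\lambda=1$ to $1+\pi/4$.
\end{example}

\begin{remark}
Unlike $\lambda$, the number $\nu$ varies among priors that are positive at the singularity. Take $M=H=1$, $N=2$ and $r=0$. By \eqref{eq:rho}, the density of $\rho$ at the line through a unit vector $u$ is proportional to $\int_\RR\varphi(0,tu)\,\dd t$. We can choose $\varphi$ so that $\rho$ is as close to a point mass as we like. The expression \eqref{eq:main} is weakly continuous in $\rho$. So $\nu$ always exceeds $\lambda=1/2$, but it can be arbitrarily close to it.
\end{remark}

\section{Large Models}\label{sec5}

This section evaluates \eqref{eq:main} when the numbers of inputs and outputs are large. The prior is invariant throughout. We write $L=\max(p,q)$, and we consider sequences of models with
\begin{equation}\label{eq:regime}
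L\to\infty,\qquad \min(p,q)/L\to\gamma\in(0,1],\qquad h\ge1,\qquad h/L\to0 .
\end{equation}
The true rank $r$ is arbitrary. Put $\beta_c=1/(1+\sqrt\gamma)$ and $b=(1+\sqrt\gamma)^2$, and define
\[
v(\beta)\,=\,\begin{cases}\gamma/(1-\beta)&\text{if }0\le\beta\le\beta_c,\\[2pt] b-1/\beta&\text{if }\beta\ge\beta_c.\end{cases}
\]
The two branches agree at $\beta_c$. Let $f(\beta)=\frac12\int_0^\beta v(t)\,\dd t$.

We need two facts from random matrix theory. Let $m_\gamma$ be the Marchenko--Pastur law with $R$-transform $\gamma/(1-t)$. The right end of its support is $b$, where its Stieltjes transform equals $\beta_c$. The first fact concerns the $L\times L$ matrix $WW^\top/L$ or $W^\top W/L$. In probability, its spectral distribution tends to $m_\gamma$ and its largest eigenvalue tends to $b$; see \cite{BS}.

The second fact is the theorem of Guionnet and Ma\"ida \cite[Theorem 6]{GM}, specialized to this law. Let $S_j$ be positive semidefinite matrices of size $L_j\to\infty$, whose spectral distributions tend to $m_\gamma$ and whose largest eigenvalues tend to $b$. For $u$ uniform on the unit sphere,
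\begin{equation}\label{eq:GM}
\frac1{L_j}\log\EE_u\exp\bigl(L_j\,\beta\,u^\top S_ju/2\bigr)\ \longrightarrow\ f(\beta).
\end{equation}

\begin{theorem}\label{thm:large}
In the regime \eqref{eq:regime}, for every $\beta>0$,
\[
\frac{2\lambda-d_0}{hL}\to\gamma
\qquad\text{and}\qquad
\frac{2\nu(\beta)-d_0}{hL}\to v(\beta).
\]
In particular, the second limit equals $\gamma+2\sqrt\gamma$ for the ordinary posterior $\beta=1$.
\end{theorem}

\begin{proof}
For large $L$ we have $a+s=h$. If $\gamma<1$, then \eqref{eq:s} gives $s=0$ when $p<q$, and $a=0$ when $p>q$. If $\gamma=1$, then $p$ and $q$ are both $L-o(L)$. In every case, a nontrivial factor of $\cG$ lives in a space of dimension $L-o(L)$, and $c=qs+a(p-s)\sim\gamma hL$. This is the first limit.

We integrate over one vector at a time, a device also used for spherical integrals of higher rank \cite{GH,HK}. Generate $U$ and $V$ by orthonormal vectors $u_1,\ldots,u_a$ and $v_1,\ldots,v_s$, each uniform given the previous ones. Then
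\begin{equation}\label{eq:steps}
|P_TW|^2\,=\,\sum_{i=1}^a|W^\top u_i|^2+\sum_{j=1}^s|P_{U^\perp}Wv_j|^2 .
\end{equation}
Given the previous vectors, each of the $h$ summands is a quadratic form in a uniform unit vector of a space of dimension $L-o(L)$. That form is a Gram matrix of a matrix $W'$, obtained from $W$ by orthogonal changes of bases and the deletion of at most $h$ rows and columns in total. Interlacing gives
\[
\sigma_{i+h}(W)\,\le\,\sigma_i(W')\,\le\,\sigma_i(W).
\]

Fix a deterministic sequence of matrices $W$ for which the two limits in the first fact hold. Since $h=o(L)$, the normalized Gram matrices of any sequence of such $W'$ also have the limit law $m_\gamma$. Their largest eigenvalues tend to $b$, because $m_\gamma$ has positive mass in each interval $(b-\delta,b]$. Thus \eqref{eq:GM} holds for every such sequence, and hence uniformly in $W'$. Integrating out $v_s,\ldots,v_1,u_a,\ldots,u_1$ in this order, we get $h$ factors $\exp(L(f(\beta)+o(1)))$. Therefore
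\[
\frac1{hL}\log Z_\beta(W)\ \longrightarrow\ f(\beta).
\]

For Gaussian $W$, this limit holds in probability. By \eqref{eq:steps}, the left side lies between $0$ and $\beta\sigma_1(W)^2/(2L)$, which is bounded in $L^2$. So the expectations converge as well. They are convex functions of $\beta$, and $f$ is differentiable. Hence their derivatives converge to $f'=v/2$. Now apply \eqref{eq:main}.
\end{proof}

\begin{example}[Square matrices]
Let $M=N\to\infty$ and $r=0$, with $H=o(N)$. The model has $d=2HN$ parameters. Theorem \ref{thm:large} gives
\[
2\lambda\sim HN\qquad\text{and}\qquad 2\nu(1)\sim3HN .
\]
The marginal likelihood counts half of the parameters, whereas WAIC counts each of them one and a half times. For rectangular matrices, $2\nu(1)/d$ tends to $(\gamma+2\sqrt\gamma)/(1+\gamma)$. This exceeds one exactly when $\gamma>1/4$.
\end{example}

The threshold $\beta_c$ has a statistical meaning. Combining Theorems \ref{thm:main} and \ref{thm:large}, we find
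\[
\frac1{hL}\Bigl(\,\lim_{n\to\infty}n\,\EE\,|\bar C_n-C_0|^2-d_0\Bigr)\ \longrightarrow\ \max\bigl(0,\ 1+\sqrt\gamma-1/\beta\bigr)^2 .
\]
The term $d_0$ is the risk incurred when the true rank is known. For $\beta\le\beta_c$, the redundant units add nothing to it at order $hL$.

Our last result concerns all models for which Watanabe's expansion \eqref{eq:states} holds.

\begin{corollary}\label{cor:ineq}
Fix $\beta>0$. Over all such models, the infimum of $\nu(\beta)/\lambda$ is zero. The supremum equals $1/(1-\beta)$ if $\beta<1$, and it is infinite if $\beta\ge1$.
\end{corollary}

\begin{proof}
The generalization error is a Kullback--Leibler divergence, so it is nonnegative. By \eqref{eq:states}, this says that $(1-\beta)\nu\le\lambda$. Also $\nu\ge0$ by \eqref{eq:nu}. We must show that these bounds are sharp. All examples below are polynomial Gaussian regressions with a prior proportional to $\max(0,1-|w|^2)$, so Watanabe's theory applies to them.

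Take reduced rank regression with $r=0$ and $H=1$. By Theorem \ref{thm:large}, $\nu/\lambda$ tends to $v(\beta)/\gamma$. If $\beta<1$, choose $\gamma$ so small that $\beta\le\beta_c$. The limit is then $1/(1-\beta)$. If $\beta\ge1$, the limit is at least $1+2/\sqrt\gamma$, which is unbounded as $\gamma\to0$.

For the infimum, take the scalar model $y=|w|^2x+z$ with $w\in\RR^d$, $d\ge2$ and $C_0=0$. Proposition \ref{prop:variance} applies with $\lambda=d/4$ and $\kappa=0$, where $\mu$ is a multiple of $\theta^{d/2-1}\dd\theta$ on $\theta>0$. This measure is log-concave. By the Brascamp--Lieb inequality \cite{BL}, the variance of \eqref{eq:limitpost} is at most $1/\beta$. Hence $\nu\le1/2$ and $\nu/\lambda\le2/d$.
\end{proof}

We end with the limits of these results. Formula \eqref{eq:main} holds for all sizes, but it is an integral, and we have a closed form only in special cases and in the regime \eqref{eq:regime}. When $h$ is proportional to $L$, the deleted rows and columns change the spectrum, and our proof of Theorem \ref{thm:large} does not apply. The sample size always tends to infinity first, and we make no claim about how large $n$ must be in terms of $L$. Finally, the values of $\nu$ for deeper linear networks and for mixture models remain open. For the former, the description of the fibers in \cite{LR} suggests that the magnified prior is again a mixture of Lebesgue measures on linear spaces. We have not proved this.

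\end{document}
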